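\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand\R{{\mathbb R}}
\newcommand\A{\mathcal A}
\newcommand\ee{{\mathcal E}}
\newcommand\dx{{\,dx}}
\newcommand\dr{{\,dr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Uniqueness of prescribed mass NLS ground states and exact multiplicity\\ in the $L^2$--supercritical regime: the ball and the harmonic trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the positive solutions of prescribed mass of the focusing Nonlinear Schr\"odinger equation in a ball and in the traps $|x|^m$, $m\ge2$, in every dimension and for every power between the $L^2$--critical and the Sobolev one. In the ball the Sobolev power is included. There is a mass $\mu_c$ below which there are exactly two solutions, at which there is exactly one, and above which there is none. Hence the ground state is unique at every mass where it exists, and the stability of positive standing waves changes exactly once. This confirms the picture expected by Noris, Tavares and Verzini in the ball, and the saddle--node diagram of the attractive Gross--Pitaevskii equation in an isotropic three--dimensional trap. The main step is to show that every critical point of the mass, as a function of the frequency, is a nondegenerate maximum.
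\end{abstract}

\section{Introduction}
\label{sec:intro}

In this paper we determine all positive standing waves of given mass for the Nonlinear Schr\"odinger equation in the two basic models of confinement in $\R^N$, the ball and the isotropic trap.

Let either $\Omega$ be the unit ball, with Dirichlet conditions and $V=0$, or $\Omega=\R^N$ and $V(x)=|x|^m$ with $m\ge2$. We consider the energy
\begin{equation}
\label{energy}
E(u)=\frac12\int_\Omega \big(|\nabla u|^2+V|u|^2\big)\dx-\frac1p\int_\Omega|u|^p\dx
\end{equation}
under the {\em mass constraint}
\begin{equation}
\label{mass}
\|u\|_{L^2(\Omega)}^2=\mu .
\end{equation}
Positive constrained critical points solve
\begin{equation}
\label{eq}
-\Delta u+Vu+\lambda u=u^{p-1},\qquad u>0\quad\text{in }\Omega,
\end{equation}
where the Lagrange multiplier $\lambda$ is an unknown. We call ``ground state of mass $\mu$'' a solution of \eqref{mass}--\eqref{eq} having the least energy among all such solutions. If $p\le 2+4/N$ these are the positive minimizers of \eqref{energy} under \eqref{mass}. If $p>2+4/N$, the {\em $L^2$--supercritical} regime, the constrained energy is unbounded from below and a ground state is at best a local minimizer. This regime contains the case $N=3$, $p=4$, $m=2$, which describes a trapped Bose--Einstein condensate with attractive interactions.

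Uniqueness at fixed mass does not follow from uniqueness at fixed $\lambda$, because different multipliers may correspond to the same mass. Dovetta, Serra and Tilli \cite{DST} studied this obstruction on metric graphs. They proved that the mass of a minimizer determines its multiplier outside a countable set of masses, showed that this set can be nonempty, and pointed to subsets of $\R^N$ as a further setting for the question. Exceptional masses have since been found on most of the usual graphs for $p$ close to $6$ (\cite{D}; see also \cite{DG} for least energy solutions on compact graphs).

In the two settings considered here the positive solutions form a single curve $\lambda\mapsto u_\lambda$ (see \cite{GNN,KL,AY} for the ball and \cite{HO,SW} for the harmonic trap), so everything depends on the shape of
\[
M(\lambda)=\|u_\lambda\|_{L^2(\Omega)}^2 .
\]
In the ball, Noris, Tavares and Verzini \cite{NTV}, following \cite{FM,FSK}, proved that $M$ is increasing if $p\le2+4/N$. For $p>2+4/N$ they showed that solutions exist exactly up to a certain mass, that below this mass there are {\em at least} two, and that ground states are orbitally stable for {\em almost every} mass. They expected, on numerical evidence, that there are no exceptions below the maximal mass. Two solutions for the Sobolev power are found in \cite{PVY}. In the harmonic trap, stability is known near the bifurcation point and instability for large $\lambda$ (\cite{Fu,FO}). Computations for the cubic equation in $\R^3$ show one stable and one unstable condensate, which merge at a critical number of particles (\cite{Rup,Huepe}). To the best of our knowledge, in neither setting had it been proved that there are at most two solutions, or that the supercritical ground state is unique.

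The difficulty is that $M$ is not monotone. In the subcritical regime one shows that $M'$ never vanishes, by exploiting the single change of sign of $\partial_\lambda u_\lambda$ (\cite{NTV,HS}). In the supercritical regime $M'$ does vanish, and one needs the sign of $M''$, a cubic expression in the sign--changing function $\partial_\lambda u_\lambda$. The same obstacle arises for the double--power equation, see \cite{LRN} and, for recent progress, \cite{Luo}.

Our first result, Theorem \ref{thm1}, states that $M''<0$ wherever $M'=0$. Showing that all turning points of a branch turn the same way is a classical route to exact multiplicity (see \cite{OS}). What is new here is the way the sign is obtained. We prove that $\partial_\lambda\log u_\lambda$ is a {\em convex} function of the logarithmic derivative of $u_\lambda$ under dilations. After a suitable tangent line is subtracted, $-M''$ becomes the sum of two integrals with nonnegative integrands. The argument is not perturbative and involves no numerical estimate.

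From this we deduce in Theorem \ref{thm2} the exact number of solutions of \eqref{mass}--\eqref{eq} for every $\mu$, and the uniqueness of the ground state and of the local minimizer, with no exceptional mass. Theorem \ref{thm3} gives the corresponding sharp stability threshold.

\medskip
The paper is organized as follows. Section \ref{state} contains the setting and the statements. In Section \ref{mono} we prove the monotonicity and convexity properties on which the argument rests. Theorem \ref{thm1} is proved in Section \ref{fold}, and Theorems \ref{thm2} and \ref{thm3} in Section \ref{uni}. The construction of the branch and the computation of $M''$ are given in the Appendix.

\section{Notation, setting and main results}
\label{state}

Let $N\ge1$, and let $2^*=2N/(N-2)$ if $N\ge3$, $2^*=+\infty$ otherwise. We always work in one of the following two cases:
\begin{itemize}
\item[(B)] $\Omega=\{|x|<1\}$, $V=0$, $R=1$, and either $2<p<2^*$, or $N\ge3$ and $p=2^*$;
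\item[(T)] $\Omega=\R^N$, $V=|x|^m$ with $m\geq2$, $R=+\infty$, and $2<p<2^*$.
\end{itemize}
Other radii and other strengths of the trap reduce to these by scaling. Functions are real valued, except in Theorem \ref{thm3}, and radial functions are viewed as functions of $r=|x|\in[0,R)$. We set
\[
X=\Big\{u\in H^1_0(\Omega)\;:\;\int_\Omega Vu^2\dx<\infty\Big\},\qquad X_\mu=\{u\in X\;:\;\|u\|_2^2=\mu\}.
\]
The space $X$ is compactly embedded in $L^q(\Omega)$ for $2\le q<2^*$. It is the form domain of $H=-\Delta+V$, whose first eigenvalue we denote by $\lambda_0$.

Solutions of \eqref{eq} are understood to be in $X$. Testing with the first eigenfunction of $H$ shows that they can exist only if $\lambda>-\lambda_0$. By the method of moving planes (\cite{GNN,LN}) they are radial, with $u'<0$ on $(0,R)$. The linearized operator at a solution $u$ is
\[
L=H+\lambda-(p-1)u^{p-2}.
\]

The next proposition describes the problem at fixed $\lambda$. For the ball and for the harmonic trap it is essentially contained in the works quoted in the Introduction. We prove it in the Appendix in order to cover all $m\ge2$.

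\begin{proposition}
\label{branch}
There is $\lambda^\sharp\in(-\lambda_0,+\infty]$, equal to $+\infty$ if $p<2^*$, such that \eqref{eq} has a solution if and only if $\lambda\in\Lambda:=(-\lambda_0,\lambda^\sharp)$. This solution $u_\lambda$ is unique and minimizes $\langle(H+\lambda)v,v\rangle/\|v\|_p^2$ on $X\setminus\{0\}$. The operator $L$ has exactly one negative eigenvalue and trivial kernel. The map $\lambda\mapsto u_\lambda\in X$ is of class $C^1$, and $M(\lambda)\to0$ as $\lambda\to-\lambda_0$.
\end{proposition}

Our first result concerns the critical points of the mass.

\begin{theorem}
\label{thm1}
The function $M$ is twice differentiable on $\Lambda$ and, for every $\lambda\in\Lambda$,
\[
M'(\lambda)=0\quad\Longrightarrow\quad M''(\lambda)<0 .
\]
\end{theorem}

It leads to a complete description of the problem with prescribed mass.

\begin{theorem}
\label{thm2}
Let $p>2+4/N$. There exists $\lambda_c\in\Lambda$ such that $M'>0$ on $(-\lambda_0,\lambda_c)$ and $M'<0$ on $(\lambda_c,\lambda^\sharp)$. Setting $\mu_c=M(\lambda_c)$,
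\begin{itemize}
\item[i)] problem \eqref{mass}--\eqref{eq} has exactly two solutions $(\lambda,u)$ if $0<\mu<\mu_c$, exactly one if $\mu=\mu_c$, and none if $\mu>\mu_c$;
\item[ii)] for every $\mu\in(0,\mu_c]$ the ground state of mass $\mu$ is unique: it is the solution whose multiplier $\lambda_-(\mu)$ lies in $(-\lambda_0,\lambda_c]$. Its energy $\ee(\mu)$ satisfies $\ee'(\mu)=-\lambda_-(\mu)/2$ at every $\mu\in(0,\mu_c)$;
\item[iii)] if $\mu<\mu_c$ the ground state is, up to sign, the only local minimizer of $E$ on $X_\mu$, and if $\mu\ge\mu_c$ there is no local minimizer.
\end{itemize}
\end{theorem}

In the language of \cite{DST}, part $ii)$ says that the set of exceptional masses is empty.

The last result concerns the standing waves $e^{i\lambda t}u_\lambda$ of
\begin{equation}
\label{nls}
i\partial_t\psi=H\psi-|\psi|^{p-2}\psi .
\end{equation}

\begin{theorem}
\label{thm3}
Let $2+4/N<p<2^*$, and assume that \eqref{nls} is locally well posed in the complexification of $X$, with conservation of mass and energy. Then $e^{i\lambda t}u_\lambda$ is orbitally stable for every $\lambda<\lambda_c$ and unstable for every $\lambda>\lambda_c$. In particular, the ground state is stable for every $\mu<\mu_c$.
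\end{theorem}

\begin{remark}
The assumption on \eqref{nls} holds for the harmonic trap, for all $N$ and all $p<2^*$ (\cite[Section 9.2]{Caz}), so there the theorem is unconditional. In the ball the same assumption is made in \cite{NTV}. At $\lambda=\lambda_c$, the inequality $M''(\lambda_c)\ne0$ is the nondegeneracy condition required by the instability criterion of \cite{CP}, which also needs a sufficiently smooth nonlinearity. We do not discuss this single frequency.
\end{remark}

\begin{remark}
The proof uses radial symmetry in an essential way. We do not know whether Theorem \ref{thm2} holds in anisotropic traps, or for $V=|x|^m$ with $0<m<2$.
\end{remark}

\section{Monotonicity properties}
\label{mono}

In this Section $u$ is any solution of \eqref{eq}, and Proposition \ref{branch} is not used. On $(0,R)$ we define
\[
\rho=r^{N-1}u^2,\qquad y=-\frac{u'}{u},\qquad W=(p-2)u^{p-2},\qquad Y=2\lambda+2V+rV' .
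\]
Thus $y>0$, $W$ is strictly decreasing and $Y$ is nondecreasing. Moreover
\begin{equation}
\label{weights}
(r\rho)'=\rho\,(N-2ry),\qquad (r\rho W)'=\rho W\,(N-pry),
\end{equation}
and equation \eqref{eq} reads
\begin{equation}
\label{riccati}
y'=y^2-\frac{N-1}r\,y-V-\lambda+u^{p-2}.
\end{equation}
For radial $f$ we have $L(uf)=u\,\A f$, where
\[
\A f=-\frac{(\rho f')'}{\rho}-Wf .
\]
A direct computation gives $L(ru')=2u^{p-1}-Yu$ and $Lu=-(p-2)u^{p-1}$. Hence the generator of dilations, divided by $u$, satisfies
\begin{equation}
\label{g}
g:=\frac2{p-2}-ry,\qquad \A g=-Y .
\end{equation}

\begin{remark}[Behavior at $R$]
\label{ends}
Let $\varphi\in X$ be radial, with $L\varphi$ a constant multiple of $u$.

In case (B), $u$ and $\varphi$ are $C^2$ up to the boundary and $u'(1)<0$. Thus $\varphi/u$ and its derivative are bounded, $\rho=O((1-r)^2)$, and $y=O((1-r)^{-1})$. By \eqref{riccati}, $g\to-\infty$ and $-\rho g'\to u'(1)^2$ as $r\to1$.

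In case (T), $u$ decays exponentially because $V\to+\infty$. If $K$ is large and $y\ge K(1+r)^m$ at some $r\ge1$, then by \eqref{riccati} this inequality persists and $y'\ge y^2/2$, so that $y$ would blow up at a finite point. Hence $y$ and $y'$ grow at most polynomially. The same is true of $\varphi$, which is bounded, and of $\varphi'$, as one sees by integrating its equation.
\end{remark}

We start with a local Poho\v zaev inequality, of a kind familiar from uniqueness proofs (see e.g. \cite{AY,OS}). It is the only step in this Section where the inequality $p\le2^*$ gives a sign.

\begin{lemma}
\label{poho}
The function $\Pi=-\rho g'-\frac1p\, r\rho W$ is positive on $(0,R)$. In particular, $g'<-\frac1p\,rW<0$.
\end{lemma}

\begin{proof}
By \eqref{weights} and \eqref{g},
\[
\Pi'=\rho\left[\Big(\frac2{p-2}-\frac Np\Big)W-Y\right].
\]
Since $p\le 2^*$ the bracket is nonincreasing, and in case (T) it is strictly decreasing. Suppose that $\Pi(r_0)\le0$ for some $r_0\in(0,R)$. As $\Pi(0)=0$, the bracket is nonpositive somewhere in $(0,r_0)$, hence on $[r_0,R)$. The limit of $\Pi$ at $R$ is then nonpositive in case (B) and negative in case (T). By Remark \ref{ends}, however, this limit is $u'(1)^2>0$ in the first case and $0$ in the second.
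\end{proof}

The next lemma turns this inequality into a maximum principle for derivatives.

\begin{lemma}
\label{sign}
Let $s\in C^1([0,R))$, and let $f\in C^2([0,R))$ satisfy $f'(0)=0$ and $\A f=-s$. Set
\[
\omega_f=r\rho\,(s-Wf)-(N-pry)\,\rho f' .
\]
Let $I$ be a connected component of $\{r\in(0,R):f'(r)\ne0\}$. If $\sup I=R$, assume that $\omega_f\to0$ as $r\to R$. Then $f'\cdot(s/W)'<0$ at some point of $I$.
\end{lemma}

\begin{proof}
We may assume that $f'>0$ on $I=(r_1,r_2)$. Write the first term of $\omega_f$ as $r\rho W(s/W-f)$. Using $(\rho f')'=\rho(s-Wf)$ and \eqref{weights} we find
\begin{equation}
\label{wronsk}
\omega_f'=r\rho W\Big(\frac sW\Big)'+p\,\Pi f' .
\end{equation}
At a zero of $f'$, the origin included, $\omega_f=r(\rho f')'$. Hence $\omega_f(r_1)\ge0\ge\omega_f(r_2)$, the last value being a limit if $r_2=R$. So $\omega_f'\le0$ somewhere in $I$, and the claim follows from \eqref{wronsk} because $\Pi f'>0$ on $I$.
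\end{proof}

By Remark \ref{ends}, the condition $\omega_f\to0$ holds for $f=\varphi/u$ in both cases, and for $f=g$ in case (T).

\begin{lemma}
\label{nondeg}
The operator $L$ has trivial kernel. If $\varphi\in X$ is the solution of $L\varphi=-u$, which is radial, then
\begin{equation}
\label{h}
h:=\frac\varphi u\quad\text{satisfies}\quad \A h=-1\quad\text{and}\quad h'<0\ \text{ on }(0,R).
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta\in\ker L$ be radial. Lemma \ref{sign} with $s=0$ shows that $\zeta/u$ is constant, and then $\zeta=0$ since $Lu\neq0$.

On spherical harmonics of positive degree (odd functions if $N=1$), $L$ is bounded from below by its restriction $L_1$ to degree one. Differentiating \eqref{eq} gives $L_1(-u')=V'u$. Let $\nu$ be the first eigenvalue of $L_1$, with eigenfunction $\zeta>0$. Integrating by parts, $\nu\int_0^R\zeta|u'|r^{N-1}\dr$ equals $\zeta'(1)u'(1)$ in case (B) and $\int_0^\infty\zeta V'u\,r^{N-1}\dr$ in case (T). Hence $\nu>0$, and $\ker L=\{0\}$. Since $L$ has compact resolvent, $\varphi$ is well defined.

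As $(1/W)'>0$, Lemma \ref{sign} with $s=1$ yields $h'\le0$. If $h'$ vanished at some point of $(0,R)$, the function $\rho h'$ would have a maximum there. This contradicts the identity
\[
\Big(\frac{(\rho h')'}{\rho W}\Big)'=\Big(\frac1W\Big)'-h',
\]
whose right--hand side is positive.
\end{proof}

The precise form of the trap is used in the following lemma.

\begin{lemma}
\label{gamma}
The function $\Gamma=Y+\dfrac{Y'}{(p-2)y}$ is nondecreasing on $(0,R)$, and $\Gamma\ge2\lambda$.
\end{lemma}

\begin{proof}
In case (B), $\Gamma\equiv2\lambda$. In case (T), $Y=2\lambda+(m+2)r^m$, so it is enough to show that $z=y/r^{m-1}$ is nonincreasing. Differentiating \eqref{riccati},
\[
\frac{(\rho y')'}\rho=\Big(\frac{N-1}{r^2}-W\Big)y-mr^{m-1},
\]
and therefore
\[
\big(\rho\, r^{2m-2}z'\big)'=\rho\, r^{m-1}y\left[2(m-1)r^{m-2}z-\frac mz-W-\frac{(m-2)(m+N-2)}{r^2}\right].
\]
Suppose that $\{z'>0\}$ has a connected component $I$. Since $m\ge2$, the bracket is strictly increasing on $I$. On the other hand,
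\[
\rho\,r^{2m-2}z'=\rho\,\big(r^{m-1}y'-(m-1)r^{m-2}y\big)
\]
is positive on $I$ and tends to zero at both endpoints, also when these are $0$ or $+\infty$. So the bracket is positive at some point of $I$ and negative at a later one, a contradiction.
\end{proof}

We can now prove the main result of this Section. It says that $h$ is a convex increasing function of $g$, and that its tangent lines at points where $h\ge0$ are nonnegative at $g=0$. The first claim is a variation diminishing property, in the spirit of total positivity \cite{Karlin}.

\begin{proposition}
\label{convex}
The ratio $\kappa=h'/g'$ is positive and nonincreasing on $(0,R)$, and has a finite limit $\kappa(0)$. Moreover, for $r\in[0,R)$,
\begin{equation}
\label{tangent}
h(r)\ge0\quad\Longrightarrow\quad h(r)-\kappa(r)g(r)\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
Lemmas \ref{poho} and \ref{nondeg} give $\kappa>0$. For $a>0$ let $f_a=h-ag$. Then $f_a'=(a-\kappa)|g'|$ and $\A f_a=-s_a$, where
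\[
s_a=1-aY,\qquad\Big(\frac{s_a}W\Big)'=\frac{(p-2)y}{W}\,(1-a\Gamma).
\]
In case (B), $\rho f_a'\to a\,u'(1)^2>0$, so no component of $\{f_a'<0\}$ reaches $R$. In both cases, Lemma \ref{sign} therefore shows that
\begin{itemize}
\item[a)] every component of $\{f_a'<0\}$ contains a point where $a\Gamma<1$;
\item[b)] every component of $\{f_a'>0\}$ that does not reach $R$ contains a point where $a\Gamma>1$.
\end{itemize}
If $\kappa(r_1)<a<\kappa(r_2)$ with $r_1<r_2$, a component of the second kind lies to the left of one of the first kind. This is impossible by Lemma \ref{gamma}. Hence $\kappa$ is nonincreasing.

Next we claim that $2\lambda\kappa\le1$. This is obvious if $\lambda\le0$. If $\lambda>0$, take $a=1/(2\lambda)$. Then $a\Gamma\ge1$ everywhere, so a) gives $f_a'\ge0$, that is $\kappa\le a$.

By \eqref{g} and \eqref{h}, as $r\to0$,
\[
-\frac{Nh'}r\to W(0)h(0)-1,\qquad -\frac{Ng'}r\to W(0)g(0)-2\lambda,
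\]
and the second limit is positive by Lemma \ref{poho}. So $\kappa(0)$ is the quotient of the two limits, which gives
\[
W(0)\big(h(0)-\kappa(0)g(0)\big)=1-2\lambda\kappa(0)\ge0 .
\]
Since $g$ is decreasing and $(h-\kappa g)'=-\kappa'g$, we obtain $h-\kappa g\ge0$ on the whole interval $\{g\ge0\}$. Where $g<0$, \eqref{tangent} is trivial.
\end{proof}

\begin{remark}
\label{growth}
Since $|h'|\le\kappa(0)|g'|$, in case (T) the functions $h$ and $h'$ grow at most polynomially. In case (B) they are bounded. In both cases $u^{p-2}h$ is bounded.
\end{remark}

\section{Proof of Theorem \ref{thm1}}
\label{fold}

Let $u=u_\lambda$. Differentiating \eqref{eq} with respect to $\lambda$ shows that $\partial_\lambda u_\lambda$ is the function $\varphi=uh$ of Lemma \ref{nondeg}. In this Section, integrals without limits are taken over $(0,R)$ with respect to $dr$, and $\sigma_N$ is the measure of the unit sphere ($\sigma_1=2$). By Lemma \ref{second}, $M$ is twice differentiable and
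\begin{equation}
\label{M2}
\frac{M'(\lambda)}{2\sigma_N}=\int\rho h,\qquad -\frac{M''(\lambda)}{2\sigma_N}=(p-1)\int\rho Wh^3-3\int\rho h^2 .
\end{equation}
From now on we assume that $M'(\lambda)=0$, that is,
\begin{equation}
\label{crit}
\int\rho h=0 .
\end{equation}
Being strictly decreasing, $h$ then has exactly one zero $r_0\in(0,R)$.

We first express $M''$ through a density that is orthogonal to $g$.

\begin{lemma}
\label{ident}
Let $S=pWh^2-4h-2(h')^2$. Then
\[
\int\rho Sh=-\frac{M''(\lambda)}{2\sigma_N},\qquad\int\rho Sg=0 .
\]
\end{lemma}

\begin{proof}
We multiply the equation
\begin{equation}
\label{eqh}
-(\rho h')'=\rho\,(Wh-1)
\end{equation}
by $h^2$, $h$ and $2rh'$, and integrate by parts. All boundary terms vanish by Remarks \ref{ends} and \ref{growth}.

The first multiplier gives $2\int\rho h(h')^2=\int\rho Wh^3-\int\rho h^2$. With \eqref{M2}, this proves the first identity.

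The second gives, by \eqref{crit}, $\int\rho(h')^2=\int\rho Wh^2$. Hence
\begin{equation}
\label{S1}
\int\rho S=(p-2)\int\rho Wh^2 .
\end{equation}

The third gives, by \eqref{weights},
\[
\int\rho(h')^2(2-N+2ry)=-\int\rho Wh^2(N-pry)+2\int\rho h\,(N-2ry).
\]
Collecting the terms that contain $ry$,
\begin{equation}
\label{S2}
\int\rho S\,ry=(2-N)\int\rho(h')^2+N\int\rho Wh^2-2N\int\rho h=2\int\rho Wh^2 .
\end{equation}
The second identity follows from \eqref{S1}, \eqref{S2} and the definition of $g$.
\end{proof}

We do not need to know the sign changes of $S$. It is enough to know those of the following primitive.

\begin{lemma}
\label{primitive}
Let $G(r)=\rho hh'+\int_0^r\rho h$. Then
\begin{equation}
\label{split}
\rho S=(p-2)\rho Wh^2-2G',
\end{equation}
and there exists $r_*\in[0,r_0)$ such that $G\le0$ on $(0,r_*)$ and $G\ge0$ on $(r_*,R)$.
\end{lemma}

\begin{proof}
By \eqref{eqh}, $G'=\rho\big((h')^2-Wh^2+2h\big)$, which is \eqref{split}.

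For $r\ge r_0$ we have $hh'\ge0$ and, by \eqref{crit}, $\int_0^r\rho h=-\int_r^R\rho h>0$. Thus $G>0$ on $[r_0,R)$.

For $0<r<r_0$ let $D(r)=\int_0^r\rho Wh>0$. By \eqref{eqh}, $\rho h'=\int_0^r\rho-D$, so that
\[
\frac{G(r)}{h(r)D(r)}=\frac1{D(r)}\int_0^r\rho\;+\;\frac1{h(r)}\cdot\frac1{D(r)}\int_0^r\rho h\;-\;1 .
\]
The two normalized integrals are the averages over $(0,r)$ of $1/(Wh)$ and of $1/W$ with respect to the positive measure $\rho Wh\dr$. Both functions are positive and increasing on $(0,r_0)$. So are their averages, and so is $1/h$. Therefore $G/(hD)$ is increasing on $(0,r_0)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $r_*$ be given by Lemma \ref{primitive} and set
\[
f=h-\kappa(r_*)\,g .
\]
Since $f'=(\kappa(r_*)-\kappa)|g'|$, Proposition \ref{convex} shows that $f'\le0$ on $(0,r_*)$ and $f'\ge0$ on $(r_*,R)$. Hence $Gf'\ge0$ everywhere. Furthermore $f$ attains its minimum at $r_*$, where $h>0$, so that $f\ge0$ by \eqref{tangent}. Finally $f\not\equiv0$: in case (B) it is unbounded, and in case (T) the function $\A f=\kappa(r_*)Y-1$ is not constant.

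Writing $G=\rho hh'-\int_r^R\rho h$, we see from Remarks \ref{ends} and \ref{growth} that $Gf\to0$ as $r\to R$. Also $G(0)=0$. By Lemma \ref{ident} and \eqref{split},
\[
-\frac{M''(\lambda)}{2\sigma_N}=\int\rho Sf=(p-2)\int\rho Wh^2f+2\int Gf'>0 . \qedhere
\]
\end{proof}

\begin{remark}
Critical points of $M$ occur only in the supercritical regime, as proved in \cite{NTV} for the ball. Indeed, pairing \eqref{g} with \eqref{h} and using \eqref{weights},
\[
\Big(\frac2{p-2}-\frac N2\Big)\int\rho=\int\rho g=\int\rho Yh+u'(1)^2h(1),
\]
where the last term is absent in case (T). Under \eqref{crit} the right--hand side is negative, because $h$ is strictly decreasing. So $M'>0$ on $\Lambda$ if $p\le2+4/N$, and then \eqref{mass}--\eqref{eq} has at most one solution.
\end{remark}

\section{Uniqueness and stability: proof of Theorems \ref{thm2} and \ref{thm3}}
\label{uni}

Since $Lu_\lambda=-(p-2)u_\lambda^{p-1}$ and $L\,\partial_\lambda u_\lambda=-u_\lambda$, we have
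\begin{equation}
\label{Pprime}
\frac{d}{d\lambda}\|u_\lambda\|_p^p=\frac p{p-2}\,\|u_\lambda\|_2^2 .
\end{equation}
Hence the action
\[
d(\lambda):=E(u_\lambda)+\frac\lambda2M(\lambda)=\Big(\frac12-\frac1p\Big)\|u_\lambda\|_p^p
\]
satisfies $d'=M/2$. The comparisons between energy and action used below are of the kind developed in \cite{DST2}.

\begin{lemma}
\label{tozero}
If $p>2+4/N$, then $\liminf_{\lambda\to\lambda^\sharp}M(\lambda)=0$.
\end{lemma}

\begin{proof}
The minimum of the quotient in Proposition \ref{branch} is $\|u_\lambda\|_p^{p-2}$. Let $p<2^*$. Testing with $\eta(\sqrt\lambda\,x)$, for a fixed nonzero $\eta\in C_c^\infty(\{|x|<1\})$, we obtain
\[
d(\lambda)\le C\lambda^{\theta}\quad\text{for }\lambda\ge1,\qquad\theta=\frac p{p-2}-\frac N2<1 .
\]
The claim follows from $d'=M/2$.

If $p=2^*$, then $\|u_\lambda\|_p^{p-2}$ does not exceed the Sobolev constant, since $\lambda<\lambda^\sharp\le0$ (see the Appendix). Thus $u_\lambda$ is bounded in $X$. Every weak limit as $\lambda\to\lambda^\sharp$ is a nonnegative solution with multiplier $\lambda^\sharp\notin\Lambda$, hence is zero. We conclude by the compactness of the embedding of $X$ in $L^2(\Omega)$.
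\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The function $M$ is positive and tends to zero at $-\lambda_0$. By Lemma \ref{tozero} it has a critical point $\lambda_c$. By Theorem \ref{thm1} every critical point is a strict local maximum. Between two of them there would be a local minimum, so $\lambda_c$ is the only one. Hence $M'>0$ to the left of $\lambda_c$, $M'<0$ to the right, and $M\to0$ at both ends of $\Lambda$. Together with Proposition \ref{branch}, this proves $i)$.

For $\mu<\mu_c$, let $\lambda_-<\lambda_c<\lambda_+$ be the two solutions of $M(\lambda)=\mu$. Then
\[
E(u_{\lambda_+})-E(u_{\lambda_-})=\frac12\int_{\lambda_-}^{\lambda_+}\big(M(\lambda)-\mu\big)\,d\lambda>0,
\]
so $u_{\lambda_-}$ is the only ground state. The function $\lambda_-(\mu)$ is of class $C^1$ on $(0,\mu_c)$, and differentiating $\ee(\mu)=d(\lambda_-)-\lambda_-\mu/2$ completes the proof of $ii)$.

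To prove $iii)$, let $v$ be a local minimizer of $E$ on $X_\mu$, with multiplier $\lambda$. The quadratic form of $H+\lambda-(p-1)|v|^{p-2}$ is nonnegative on the $L^2$--orthogonal complement of $v$. If $v$ changed sign, this form would be negative definite on the plane spanned by $v^+$ and $v^-$, which is impossible. Hence $v=\pm u_\lambda$, and it remains to show that $u_\lambda$ is a local minimizer if and only if $\lambda<\lambda_c$.

Let $\lambda<\lambda_c$ and $\varphi=\partial_\lambda u_\lambda$. Then $\langle L\varphi,\varphi\rangle=-M'(\lambda)/2<0$, and the tangent space to the constraint at $u_\lambda$ is $\{\zeta\in X:\langle L\varphi,\zeta\rangle=0\}$. Since $L$ has one negative eigenvalue and trivial kernel, it is coercive on this space. So $u_\lambda$ is a strict local minimizer.

Let $\lambda\ge\lambda_c$ and $\mu=M(\lambda)$. For $\ell>\lambda$ in $\Lambda$ set $t=\sqrt{\mu/M(\ell)}$, so that $tu_\ell\in X_\mu$ and $tu_\ell\to u_\lambda$ as $\ell\to\lambda$. We have
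\[
E(tu_\ell)=\Big(\frac{t^2}2-\frac{t^p}p\Big)\|u_\ell\|_p^p-\frac{\ell\mu}2\le d(\ell)-\frac{\ell\mu}2
=E(u_\lambda)+\frac12\int_\lambda^{\ell}(M-\mu)<E(u_\lambda),
\]
so $u_\lambda$ is not a local minimizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We use the criterion of Grillakis, Shatah and Strauss \cite{GSS}. Assume local well--posedness, and consider a $C^1$ curve of standing waves along which the Hessian of the action has one simple negative eigenvalue, kernel spanned by $iu_\lambda$, and the rest of the spectrum positive and bounded away from zero. Then the standing wave is stable if $d''(\lambda)>0$ and unstable if $d''(\lambda)<0$.

Here the Hessian has discrete spectrum. On real parts it acts as $L$, which is described by Proposition \ref{branch}. On imaginary parts it acts as $H+\lambda-u_\lambda^{p-2}$. This operator annihilates the positive function $u_\lambda$, so zero is its first eigenvalue and is simple. Since $d''=M'/2$, the conclusion follows from Theorem \ref{thm2}.
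\end{proof}

\appendix
\section{Appendix}

We first construct the branch. Deducing uniqueness from nondegeneracy by continuation is a well--known scheme, see e.g. \cite{FL}.

\begin{proof}[Proof of Proposition \ref{branch}]
The nonzero zeros of the $C^1$ map $(\lambda,u)\mapsto(H+\lambda)u-(u^+)^{p-1}$, from $(-\lambda_0,+\infty)\times X$ to $X^*$, are the solutions of \eqref{eq}. By Lemma \ref{nondeg} and the Implicit Function Theorem, near each of its points the solution set is a $C^1$ curve parametrized by $\lambda$. Formula \eqref{Pprime} holds along any such curve.

Let $p<2^*$. For every $\lambda>-\lambda_0$ the quotient in the statement has a positive minimizer, a multiple of which solves \eqref{eq}. We show that there is no other solution.

Follow the curve through any solution in the direction of decreasing $\lambda$. By \eqref{Pprime}, $\langle(H+\lambda)u,u\rangle=\|u\|_p^p$ decreases. As long as $\lambda$ stays away from $-\lambda_0$, the curve is therefore bounded in $X$, hence relatively compact by the equation. By the Sobolev inequality it is also bounded away from zero. So it extends down to $-\lambda_0$.

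Let $e_0>0$ be the first eigenfunction of $H$. As $\lambda\to-\lambda_0$, the component of $u$ orthogonal to $e_0$ stays bounded in $X$ because $\lambda_0$ is simple and isolated. The component along $e_0$ stays bounded because $\|u\|_p$ does. Every weak limit $v\ge0$ solves $(H-\lambda_0)v=v^{p-1}$, and testing with $e_0$ gives $v=0$. Thus $u\to0$ in $L^2(\Omega)\cap L^p(\Omega)$.

Now let $u,v$ be two such curves. Then $(H+\lambda-c)(u-v)=0$, with $0\le c\le(p-1)\max\{u,v\}^{p-2}$. As $\lambda\to-\lambda_0$ we have $c\to0$ in $L^{p/(p-2)}(\Omega)$, so the second eigenvalue of $H+\lambda-c$ is eventually positive. Then $u-v$ is zero or a first eigenfunction, and does not change sign. Since
\[
\int_\Omega uv\,(u^{p-2}-v^{p-2})\dx=0,
\]
it follows that $u=v$ near $-\lambda_0$. By local uniqueness the two curves agree wherever both are defined.

Let $p=2^*$, in case (B). By \cite{BN}, \eqref{eq} has a solution if and only if $-\lambda_0<\lambda<\lambda^\sharp$, where $\lambda^\sharp=-\lambda_0/4$ if $N=3$ and $\lambda^\sharp=0$ if $N\ge4$, and in this range the quotient is attained. The solution is unique by \cite{KL,AY}, so the local curves join into a single $C^1$ curve. The argument in the second part of the proof of Lemma \ref{tozero} applies at the endpoint $-\lambda_0$ too, and gives $M\to0$ there.

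In all cases $u_\lambda$ minimizes the quotient, so $L$ is nonnegative on a hyperplane. Since $\langle Lu_\lambda,u_\lambda\rangle<0$, it has exactly one negative eigenvalue.
\end{proof}

The last formula is standard for smooth nonlinearities (cf. \cite{LRN}). We include a proof because $u^{p-1}$ is not twice differentiable at zero when $p<3$.

\begin{lemma}
\label{second}
Let $u=u_\lambda$ and $\varphi=\partial_\lambda u_\lambda$. Then $M'(\lambda)=2\int_\Omega u\varphi\dx$ and
\[
M''(\lambda)=6\int_\Omega\varphi^2\dx-2(p-1)(p-2)\int_\Omega u^{p-3}\varphi^3\dx .
\]
\end{lemma}

\begin{proof}
The first formula is clear. Let $\tilde u,\tilde\varphi,\tilde L$ correspond to $\lambda+\delta$. From $L\varphi=-u$ and $\tilde L\tilde\varphi=-\tilde u$ we get $\langle(\tilde L-L)\varphi,\tilde\varphi\rangle=\int_\Omega(u\tilde\varphi-\tilde u\varphi)\dx$. Therefore
\[
\frac{M'(\lambda+\delta)-M'(\lambda)}{2\delta}=\int_\Omega\frac{\tilde u-u}\delta\,(\varphi+\tilde\varphi)\dx+\int_\Omega\varphi\tilde\varphi\dx-(p-1)\int_\Omega\frac{\tilde u^{p-2}-u^{p-2}}\delta\,\varphi\tilde\varphi\dx .
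\]
As $\delta\to0$, both $(\tilde u-u)/\delta$ and $\tilde\varphi$ tend to $\varphi$ in $X$, so the sum of the first two integrals tends to $3\int_\Omega\varphi^2\dx$.

If $p\ge3$, the last integral tends to $(p-2)\int_\Omega u^{p-3}\varphi^3\dx$ by H\"older's inequality. If $p<3$, write $(\tilde u^{p-2}-u^{p-2})\varphi=c_\delta(\tilde u-u)$. Since $|t^{p-2}-1|\le|t-1|$ for $t>0$, we have $|c_\delta|\le u^{p-2}|h|$, which is bounded by Remark \ref{growth}. Moreover $c_\delta\to(p-2)u^{p-3}\varphi$ almost everywhere along subsequences, and $\tilde\varphi\,(\tilde u-u)/\delta\to\varphi^2$ in $L^1(\Omega)$. The same limit follows by dominated convergence.
\end{proof}

\end{document}
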